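# Invariant Gibbs dynamics for two-dimensional fractional wave equations in the whole Wick range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove almost sure global existence, uniqueness, and invariance of the Gibbs measure for $\partial_t^2u+(1-\Delta)^\alpha u+{:}u^{2m+1}{:}=0$ on $\mathbb T^2$, for every $m\ge1$ and $1-\frac1{2m+1}<\alpha<1$. The best previous ranges, due to Forcella and Pocovnicu, were $\alpha>\frac56$ for $m=1$ and $\alpha>1-\frac1{2m^2+m+1}$ for $m\ge2$. Our threshold is exactly the threshold for the existence of the Wick power of order $2m+1$ of the underlying Gaussian field. The range includes an interval in which the Wick-ordered potential energy diverges, and we also construct the Gibbs measure there.

## 1. Introduction

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ carry normalized Lebesgue measure. Let $m\ge1$, $k=2m+1$ and $0<\alpha<1$. We study real solutions of
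$$\partial_t^2u+(1-\Delta)^\alpha u+{:}u^k{:}=0.\tag{1}$$

Put $\Lambda=(1-\Delta)^{\alpha/2}$, $\omega_n=\langle n\rangle^\alpha$, $\mathcal L=\partial_t^2+\Lambda^2$, $\vec u=(u,\partial_tu)$ and $\mathcal H^r=H^r\times H^{r-\alpha}$. Fix any $s_0<\alpha-1$ and let $\mathcal H=\mathcal H^{s_0}$. Let $\mu$ be the centered Gaussian measure on $\mathcal H$ with Cameron–Martin space $\mathcal H^\alpha$. Let $\Pi_N$ be the projection onto frequencies $|n|\le N$, let $\sigma_N=\sum_{|n|\le N}\omega_n^{-2}$, and let $H_j(\cdot\,;\sigma)$ be the Hermite polynomials of variance $\sigma$.

The truncated equation
$$\mathcal Lu+\Pi_NH_k(\Pi_Nu;\sigma_N)=0\tag{2}$$
has a global flow $\Phi_N(t)$ on $\mathcal H$. By Liouville's theorem and energy conservation, it preserves the probability measure
$$d\rho_N(\phi)\propto e^{-R_N(\phi)}d\mu(\phi),\qquad R_N(\phi_0,\phi_1)=\frac1{k+1}\int H_{k+1}(\Pi_N\phi_0;\sigma_N)\,dx.$$
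A *solution* of (1) is a $u$ with $\vec u\in C_t\mathcal H$ such that ${:}u^k{:}=\lim_NH_k(\Pi_Nu;\sigma_N)$ exists as a space-time distribution and (1) holds.

### Previous results

Oh and Thomann [OT] treated $\alpha=1$. Sun, Tzvetkov and Xu [STX] obtained invariant dynamics for $m=1$ and $\alpha>\frac89$. Oh and Zine [OZ] proved local well-posedness for $\alpha>\max(1-\frac1{4m+3},1-\frac1{4m^2+1})$.

Forcella and Pocovnicu [FP] proved that $e^{-R_N}$ converges in $L^1(\mu)$, and hence $\rho_N$ converges in total variation, when $\alpha>1-\frac1{2m+2}$ (see also [N]). They constructed invariant global dynamics in the ranges below, which to our knowledge are the best available.

| Lower bound on $\alpha$ | $m=1$ | $m=2$ | $m=3$ | general $m\ge2$ |
|---|---|---|---|---|
| [FP] | $5/6$ | $10/11$ | $21/22$ | $1-\frac1{2m^2+m+1}$ |
| This paper | $2/3$ | $4/5$ | $6/7$ | $1-\frac1{2m+1}$ |

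On $\mathbb T^3$, Liu, Tzvetkov and Wang [LTW] treated the cubic equation for $\alpha>1$, including a range where the Gibbs measure is singular (see also [L]). They note that higher powers would need further tools.

### The result

The remainder space $\mathcal Y$ is defined in Section 2. It is the intersection of a Bourgain space of regularity $\alpha/2$ with an $L^\infty$-based space of regularity slightly below $\alpha-1$. A solution is *controlled* if, locally in time, it is the sum of a rough free wave, its first Picard correction, and an element of $\mathcal Y$. The precise definition is in Section 6.

**Theorem 1.** *Let $m\ge1$ and $1-\frac1{2m+1}<\alpha<1$.*

*(a) The measures $\rho_N$ converge weakly on $\mathcal H$ to a probability measure $\rho$.*

*(b) There are a $\sigma$-compact set $\Sigma\subset\mathcal H$ with $\rho(\Sigma)=1$ and a Borel map $\Sigma\ni\phi\mapsto\vec u=\Phi(\cdot)\phi\in C(\mathbb R;\mathcal H)$ such that $u$ is the unique controlled global solution of (1) with data $\phi$. In particular, any solution $v$ with the same data and $v-u\in\mathcal Y_{\rm loc}$ equals $u$.*

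*(c) For every $t$, the map $\Phi(t)$ preserves $\rho$, and $\Phi(\cdot+t)\phi=\Phi(\cdot)\Phi(t)\phi$ for $\rho$-a.e. $\phi$.*

*(d) If $\phi_N,\phi$ are any random variables with laws $\rho_N,\rho$ and $\phi_N\to\phi$ in probability, then $\Phi_N(\cdot)\phi_N\to\Phi(\cdot)\phi$ in probability in $C(\mathbb R;\mathcal H)$.*

*(e) If $\alpha>1-\frac1{2m+2}$, then $\rho$ is the measure of [FP], and $\Phi_N(\cdot)\phi\to\Phi(\cdot)\phi$ in $\rho$-probability. Moreover, for $\rho$-a.e. $\phi$, $u$ is the unique solution with data $\phi$ in $z+\mathcal Y_{\rm loc}$, where $z$ is the free wave with data $\phi$.*

Here $C(\mathbb R;\mathcal H)$ has the topology of locally uniform convergence.

The threshold is intrinsic to Wick ordering. Under $\mu$,
$$\mathbb E\Big|\int H_j(\Pi_N\phi_0;\sigma_N)\,dx\Big|^2=j!\sum_{\substack{n_1+\dots+n_j=0\\|n_i|\le N}}\prod_i\omega_{n_i}^{-2}\gtrsim\sum_{M\ll N\text{ dyadic}}M^{2j(1-\alpha)-2}\qquad(j\ge2).$$
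Taking $j=k$, the Gaussian Wick power in (1) has divergent variance at fixed time when $\alpha\le1-\frac1{2m+1}$. We do not claim ill-posedness there.

Taking $j=k+1$, the energy $R_N$ already diverges in $L^2(\mu)$ when $\alpha\le1-\frac1{2m+2}$. In that part of our range one expects $\rho\perp\mu$ (compare [HKN, LTW]). We neither use nor prove this, and there we prove convergence of the truncated flows only in the form (d).

### Method

The quadratic dependence on $m$ in [FP] comes from placing the remainder above the scaling regularity $1-\alpha/m$. We work at regularity $\alpha/2$, which is supercritical for $m\ge2$, and compensate with an $L^\infty$ bound supplied by the invariance of $\rho_N$. Obtaining such bounds from invariance is an idea of Bourgain and Bulut [BB], also used in [STX, LTW].

There are two main new ingredients.

1. A multilinear estimate (Proposition 2) in which one factor needs no $L^\infty$ bound. This gives uniqueness at supercritical regularity.
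2. A reduction of the higher-order stochastic terms, in every degree, to Wick products of Gaussian powers with bounded fields (Section 4).

We also use random tensor estimates [DNY, HP, K], a form of the sine cancellation of [GKO, BDNY], the variational method of [BG, OOT], and Bourgain's invariant measure argument [B].

## 2. The deterministic estimate

Throughout, set
$$\beta=1-\alpha,\qquad\kappa=1-k\beta=\alpha-(k-1)\beta,\qquad s=\frac\alpha2,\qquad\varepsilon=\frac\kappa{8k}.$$
The hypothesis of Theorem 1 is $\kappa>0$. Since $k\ge3$, we have $\kappa\le\alpha-2\beta$ and $\alpha>\frac23$.

Fix $0<\vartheta\le\frac{\kappa}{16(k+4)}$, with also $\vartheta<\kappa-\beta$ if $\kappa>\beta$. Fix $\frac12<b<\frac1{2-\vartheta}$, and put $b'=(1-\vartheta)b$ and $\theta=1-b-b'$. Then $\theta>0$ and $0<1-2b'<\vartheta$.

Let $I=[-1,1]$. Put $P_1=\Pi_1$ and $P_K=\Pi_K-\Pi_{K/2}$ for dyadic $K\ge2$, and write $n\sim K$ for the frequencies of $P_K$. The symbol $\lessapprox$ means $\lesssim$ up to a power of $\log(2+M_*)$, where $M_*$ is the largest dyadic frequency involved.

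Let $\|f\|_{X^{r,c}}=\|e^{it\Lambda}f\|_{H^c_tH^r_x}$, with the usual restriction norms on intervals $J$. For real $w$, define
$$\|w\|_{X(J)}=\|w+i\Lambda^{-1}\partial_tw\|_{X^{s,b}(J)},\qquad\|F\|_{X'(J)}=\|\mathbf 1_JF\|_{X^{-s,-b'}},$$
$$\|f\|_E=\sup_{N\in\mathbb N}N^{-\beta-\varepsilon}\|\Pi_Nf\|_{L^\infty},\qquad\mathcal Y(J)=X(J)\cap L^\infty(J;E).$$
Every $\Pi_N$ is a contraction on these spaces. The map $w\mapsto\vec w$ is bounded from $X(J)$ to $C(J;\mathcal H^s)$ and compact into $C(J;\mathcal H)$.

For $t_0\in J\subset I$, the standard linear estimate [GTV, Lemma 2.1] reads
$$\|w\|_{X(J)}\lesssim\|\vec w(t_0)\|_{\mathcal H^s}+|J|^\theta\|\mathcal Lw\|_{X'(J)}.\tag{3}$$
Every $f\in X^{s,b}$ can be written as $\int e^{i\lambda t}e^{-it\Lambda}a_\lambda\,d\lambda$ with $\int\|a_\lambda\|_{H^s}d\lambda\lesssim\|f\|_{X^{s,b}}$. Hence bounds for free waves, in norms unaffected by the factor $e^{i\lambda t}$, transfer to $X^{s,b}$ and $X(J)$.

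We use the Strichartz estimate ([D]; see also [FP, Lemma 2.4] and [STX])
$$\|e^{\pm it\Lambda}a\|_{L^p(I;L^r)}\lesssim\|a\|_{H^{1-2/r-\alpha/p}},\qquad\tfrac1p+\tfrac1r=\tfrac12,\quad2<p<\infty.$$
With $p$ close to $2$ and Bernstein's inequality, it gives $\|e^{\pm it\Lambda}\Pi_La\|_{L^2(I;L^\infty)}\lesssim L^{\beta+\varepsilon}\|a\|_{H^s}$.

For dyadic $L$, let $\mathcal J_L$ be the partition of $I$ into $\lceil L^\alpha\rceil$ equal intervals. On each $J'\in\mathcal J_L$,
$$\|v\|_{L^\infty_tL^\infty_x}^2\lesssim L^\alpha\|v\|_{L^2_tL^\infty_x}^2+L^{-\alpha}\|\partial_tv\|^2_{L^2_tL^\infty_x}.$$
Apply this to free waves, sum over $J'$, and transfer. The result is
$$\Big(L^{-\alpha}\sum_{J'\in\mathcal J_L}\|\Pi_Lf\|_{L^\infty(J'\times\mathbb T^2)}^2\Big)^{1/2}\lesssim L^{\beta+\varepsilon}\|f\|_{X^{s,b}}.\tag{4}$$

For $0\le j<k$, define a norm on potentials $V\in L^2(I;H^{-2})$ by
$$\|V\|_{\mathcal V_j}=\sup K^{\kappa/4-s}L^{(k-1-j)\beta}\big\|\Pi_{kL}\big(Ve^{\pm it\Lambda}P_Ka\big)\big\|_{L^2(J'\times\mathbb T^2)}.\tag{5}$$
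The supremum is over dyadic $L\le K$, intervals $J'\in\mathcal J_L$, both signs, and $\|a\|_{L^2}\le1$. Clearly $\mathcal V_i\subset\mathcal V_j$ for $i\le j$.

Taking $L=1$ and $a=e^{-in\cdot x}$ shows that $\|\widehat V(\cdot,n)\|_{L^2(I)}\lesssim\langle n\rangle^s\|V\|_{\mathcal V_j}$. Thus $\mathcal V_j$ is a Banach space, and
$$\|\Pi_KV\|_{L^2(I;L^\infty)}\lesssim K^3\|V\|_{\mathcal V_j}.\tag{6}$$

**Proposition 2.** *Let $0\le j<k$, $r=k-j$ and $J\subset I$. If $K_0,\dots,K_r$ are dyadic with maximum $K$, then*
$$\Big\|P_{K_0}\Big(V\prod_{i=1}^rP_{K_i}w_i\Big)\Big\|_{X'(J)}\lesssim K^{-\kappa/16}\|V\|_{\mathcal V_j}\|w_1\|_{X(J)}\prod_{i=2}^r\|w_i\|_{\mathcal Y(J)}.$$

*Proof.* Normalize the norms on the right to be $1$. By duality we must estimate
$$T(\varphi)=\int_J\int V\,\overline{P_{K_0}\varphi}\,\prod_{i=1}^rP_{K_i}w_i\,dx\,dt,\qquad\varphi\in X^{s,b'}.$$

First suppose $\|\varphi\|_{X^{s,b}}=1$. List the factors other than $V$ as $f_0,\dots,f_r$ in order of decreasing frequency. Then $f_0$ has frequency $K$. Let $L$ be the frequency of $f_1$, so that $f_1\cdots f_r$ has frequencies at most $kL$. On $(J\cap J')\times\mathbb T^2$ with $J'\in\mathcal J_L$, definition (5) and transference give
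$$\|\Pi_{kL}(Vf_0)\|_{L^2}\lesssim K^{-\kappa/4}L^{-(r-1)\beta},\qquad\|f_1\|_{L^2}\lesssim|J'|^{1/2}L^{-s}\lesssim L^{-\alpha}.$$
Therefore
$$|T(\varphi)|\lesssim K^{-\kappa/4}L^{-(r-1)\beta}\cdot L^{-\alpha}\sum_{J'\in\mathcal J_L}\prod_{i=2}^r\|f_i\|_{L^\infty((J\cap J')\times\mathbb T^2)}.$$
Each factor coming from $w_2,\dots,w_r$ is $O(L^{\beta+\varepsilon})$ by the definition of $E$. At most two factors come from $w_1$ and $\varphi$. For these we use (4) and Cauchy–Schwarz in $J'$. This yields
$$|T(\varphi)|\lesssim K^{-\kappa/4}L^{(r-1)\varepsilon}\le K^{-\kappa/8}.$$

On the other hand, only $\Pi_{(k+1)K}V$ contributes to $T$. So (6) and Bernstein's inequality give $|T(\varphi)|\lesssim K^{k+3}\|\varphi\|_{X^{s,0}}$. Interpolating, with weight $\vartheta$ on the second bound, proves the claim. ∎

We define $Vw_1\cdots w_r$ as the absolutely convergent sum of these dyadic pieces. Put $\mathcal V_k=\mathcal V_{k-1}$ and $\mathcal V=\prod_{j=0}^k\mathcal V_j$. For $\mathbf V=(V_0,\dots,V_k)\in\mathcal V$, set
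$$\mathcal N(\mathbf V,w)=\sum_{j=0}^k\binom kjV_jw^{k-j}.$$
The term $V_k$ is covered by Proposition 2 with $j=k-1$ and $w_1=1$. With all norms taken over $J$, we obtain
$$\|\mathcal N(\mathbf V,w)\|_{X'}\lesssim\|\mathbf V\|_{\mathcal V}(1+\|w\|_{\mathcal Y})^k,\tag{7}$$
$$\|\mathcal N(\mathbf V,w)-\mathcal N(\mathbf V,w')\|_{X'}\lesssim\|\mathbf V\|_{\mathcal V}(1+\|w\|_{\mathcal Y}+\|w'\|_{\mathcal Y})^{k-1}\|w-w'\|_X.\tag{8}$$
We also have the following continuity property.

**(C)** If $\mathbf V^i\to\mathbf V$ in $\mathcal V$, the sequence $w_i$ is bounded in $\mathcal Y(J)$, and $\vec w_i\to\vec w$ in $C(J;\mathcal H)$, then $w\in\mathcal Y(J)$ and $\mathcal N(\mathbf V^i,w_i)\to\mathcal N(\mathbf V,w)$ in $X'(J)$.

Indeed, $w\in\mathcal Y(J)$ by lower semicontinuity of the norms. Each dyadic piece converges in $L^2_{t,x}$, and Proposition 2 supplies a summable majorant.

## 3. Counting

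Fix dyadic $M_1\ge\dots\ge M_r$ and signs $\iota_i$. Put $\Omega=\sum\iota_i\omega_{n_i}$ and $D=\prod_{i\ge2}M_i^2$. For $q\in\mathbb Z^2$ and $\tau\in\mathbb R$, let
$$S(q)=\Big\{(n_i):n_i\sim M_i,\ \sum n_i=q\Big\},\qquad S(q,\tau)=S(q)\cap\{|\Omega-\tau|\le1\}.$$
Trivially $\#S(q)\lesssim D$. Summing over $M_2,\dots,M_r$ gives
$$\sum_{\substack{n_1+\dots+n_r=q\\\text{largest }n_i\sim M}}\ \prod_i\omega_{n_i}^{-2}\lesssim M^{2r\beta-2}\,\mathbf 1_{|q|\le rM}.\tag{9}$$

**Lemma 3.** *Uniformly in $q$ and $\tau$,*
$$\#S(q,\tau)\lessapprox M_3^{-\alpha}D\quad(r\ge3),\tag{10}$$
$$\sum_{S(q,\tau)}|\Omega|\lessapprox(M_1/M_2)^\alpha D\quad(r\ge2).\tag{11}$$

*Proof.* We first show that, for $r=2$,
$$\#S(q,\tau)\lessapprox\begin{cases}M_2^{2-\alpha},&\iota_1=\iota_2,\\M_2^{2-\alpha}M_1/|q|,&\iota_1\ne\iota_2,\ q\ne0.\end{cases}\tag{12}$$
We may assume that $M_2$ is large. The function $\omega(\xi)=\langle\xi\rangle^\alpha$ is $1$-Lipschitz. It therefore suffices to bound, for every $\tau$, the area of
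$$\{\xi:\ |\xi|\simeq M_2,\ |q-\xi|\simeq M_1,\ |f_\pm(\xi)-\tau|\le3\},\qquad f_\pm(\xi)=\omega(\xi)\pm\omega(q-\xi).$$

Write $\nabla\omega(\xi)=v(|\xi|)\xi/|\xi|$. For large $x$ we have $v(x)\simeq x^{\alpha-1}$ and $-v'(x)\simeq x^{\alpha-2}$, because $\alpha<1$. Also
$$|\nabla\omega(\xi)-\nabla\omega(\xi')|^2=\big(v(|\xi|)-v(|\xi'|)\big)^2+v(|\xi|)v(|\xi'|)\Big|\frac\xi{|\xi|}-\frac{\xi'}{|\xi'|}\Big|^2.$$
Considering $M_1\gg M_2$ and $M_1\simeq M_2$ separately, we get
$$|\nabla\omega(\xi)-\nabla\omega(\xi')|\gtrsim M_2^{\alpha-1}M_1^{-1}|\xi-\xi'|\qquad(|\xi|\simeq M_2,\ |\xi'|\simeq M_1).\tag{13}$$

We use an elementary fact. Suppose $|\nabla f|\ge a$ at the center of a disc of radius $d$, and $|\nabla^2f|\le a/(2d)$ on the disc. Then one fixed directional derivative is at least $a/2$ throughout the disc, so $\{|f-\tau|\le3\}$ meets the disc in area $O(d/a)$.

For $f_-$, (13) gives $|\nabla f_-|\gtrsim a:=M_2^{\alpha-1}|q|/M_1$. Moreover $|\nabla^2f_-|\lesssim a/M_2$. This follows from the mean value theorem if $|q|\ll M_2$, and from $|q|\simeq M_1$ otherwise. Covering the region by $O(1)$ discs of radius $cM_2$ proves the second case of (12).

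For $f_+$ we have $|\nabla f_+|\gtrsim M_2^{\alpha-1}M_1^{-1}|q-2\xi|$ and $|\nabla^2f_+|\lesssim M_2^{\alpha-2}$. If $M_1\gg M_2$, use discs of radius $cM_2$ again. Otherwise, for dyadic $1\le d\lesssim M_2$, cover the region $|q-2\xi|\simeq d$ by $O(1)$ discs of radius $cd$. Each $d$ contributes $O(M_2^{2-\alpha})$, and the remaining region has area $O(1)$. This proves (12).

To prove (10), note that two of $\iota_1,\iota_2,\iota_3$ agree. Fix all frequencies except those two and apply the first case of (12). If the pair is $\{2,3\}$, the fixed frequency $n_1$ has only $O(M_2^2)$ possible values, since $|n_1-q|\lesssim M_2$. Each of the three possible pairs gives (10).

To prove (11), use $|\Omega|\le|\iota_1\omega_{n_1}+\iota_2\omega_{n_2}|+CM_3^\alpha$, where the last term is absent if $r=2$. By (10), the last term contributes $\lessapprox D$. For the first term, fix $n_3,\dots,n_r$. The weight is $O(M_1^\alpha)$ for equal signs and $O(|n_1+n_2|M_1^{\alpha-1})$ for opposite signs. In both cases, (12) bounds the sum over $n_1,n_2$ by $\lessapprox M_1^\alpha M_2^{2-\alpha}$. ∎

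Since $|\Omega|\lesssim M_1$, estimates (10) and (11) remain true if the restriction $|\Omega-\tau|\le1$ is replaced by the weight $\langle\Omega-\tau\rangle^{-1}$.

## 4. Stochastic estimates

Under $\mu$, the free wave is
$$z(t,x)=\sum_{n\in\mathbb Z^2,\ \iota=\pm}\frac{g_{n,\iota}}{\sqrt2\,\omega_n}e^{i(n\cdot x+\iota\omega_nt)}.$$
Here the $g_{n,+}$ are independent standard complex Gaussians and $g_{-n,-}=\overline{g_{n,+}}$. Write $z_N=\Pi_Nz$ and ${:}z_N^j{:}=H_j(z_N;\sigma_N)$. The covariance of $z_N$ is
$$C_N(t,x)=\sum_{|n|\le N}\omega_n^{-2}\cos(t\omega_n)e^{in\cdot x}.$$

### 4.1 Gaussian tools

Let $\diamond$ denote the Wick product of Gaussian polynomials [J], taken pointwise for random fields. Besides hypercontractivity, we use three facts.

**Product formula.** Let $\eta$ lie in the first chaos. Let $\partial_\eta$ be the derivation on Gaussian polynomials with $\partial_\eta\eta'=\mathbb E[\eta\eta']$ for $\eta'$ in the first chaos. Then
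$${:}\eta^j{:}\ Q=\sum_{\ell=0}^j\binom j\ell\,{:}\eta^{j-\ell}{:}\diamond\partial_\eta^\ell Q.\tag{14}$$
This follows by comparing coefficients in ${:}e^{a\eta}{:}\ {:}e^{\eta'}{:}={:}e^{a\eta+\eta'}{:}\ e^{a\mathbb E[\eta\eta']}$.

**Decoupling.** Let $\eta$ and $Q$ be random fields which are, respectively, linear and polynomial of bounded degree in a finite Gaussian vector $G$. Superscripts denote evaluation at independent copies of $G$. For any norm $B$ on fields,
$$\|{:}\eta^j{:}\diamond Q\|_{L^p_{\mathbb P}B}\lesssim\|\eta^{(1)}\cdots\eta^{(j)}Q^{(0)}\|_{L^p_{\mathbb P}B},\tag{15}$$
and likewise for differences of two such expressions.

To see this, realize $G=(G^{(0)}+\dots+G^{(j)})/\sqrt{j+1}$. If $Q$ lies in the $d$-th homogeneous chaos, then
$$\mathbb E[\eta^{(1)}\cdots\eta^{(j)}Q^{(0)}\mid G]=(j+1)^{-(j+d)/2}\,{:}\eta^j{:}\diamond Q,$$
as one checks on Wick exponentials. Jensen's inequality gives (15) in this case. On polynomials of bounded degree, the chaos projections are finite linear combinations of Ornstein–Uhlenbeck semigroup operators. They are therefore bounded on $L^p_{\mathbb P}B$, which gives the general case.

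**Iterated noncommutative Khintchine inequality** ([HP]; see also [K]). Consider at most $d_0$ operators $T_{n_1,\dots,n_j}$ from a Hilbert space of dimension at most $d_0$ to another Hilbert space. For independent standard complex Gaussians $g^{(i)}_n$,
$$\Big\|\sum g^{(1)}_{n_1}\cdots g^{(j)}_{n_j}T_{n_1,\dots,n_j}\Big\|_{L^p_{\mathbb P}(\mathrm{op})}\lesssim_{p,j}\log^{j/2}(2+d_0)\max_{A\subset\{1,\dots,j\}}\|T\|_A.\tag{16}$$
Here $n_A=(n_i)_{i\in A}$, and $\|T\|_A$ is the supremum of $|\sum_n\langle T_na_{n_A},h_{n_{A^c}}\rangle|$ over families with $\sum\|a_{n_A}\|^2=\sum\|h_{n_{A^c}}\|^2=1$.

### 4.2 Wick products with bounded fields

**Lemma 4.** *Let $0\le j<k$. Let $Q$ be a continuous random field on $I\times\mathbb T^2$ which is a polynomial of bounded degree in finitely many $g_{n,\iota}$. For all large $p$ and all $N'\ge N$,*
$$\|{:}z_N^j{:}\diamond Q\|_{L^p_{\mathbb P}\mathcal V_j}+N^{\kappa/5}\big\|({:}z_{N'}^j{:}-{:}z_N^j{:})\diamond Q\big\|_{L^p_{\mathbb P}\mathcal V_j}\lesssim_p\|Q\|_{L^p_{\mathbb P}L^\infty_{t,x}}.$$

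*Proof.* Apply (15) and condition on $Q^{(0)}$. It then suffices to consider $z_N^{(1)}\cdots z_N^{(j)}Q$ with $Q$ deterministic and $|Q|\le1$.

Fix $K,L,J'$ and the sign in (5). Restrict the $i$-th Gaussian factor to one sign $\iota_i$ and to an arbitrary subset of $\{n_i\sim M_i\}$. Put $M_*=\max(K,M_1,\dots,M_j)$ and $e_i=\omega_{n_i}^{-1}e^{i(n_i\cdot x+\iota_i\omega_{n_i}t)}$.

Up to a constant, the bilinear form defining $\|T\|_A$ is $\int_{J'}\int QFF'$, where
$$F=\sum_{n_A}\Big(\prod_{i\in A}e_i\Big)e^{\pm it\Lambda}P_Ka_{n_A},\qquad F'=\sum_{n_{A^c}}\Big(\prod_{i\notin A}e_i\Big)\overline{\Pi_{kL}h_{n_{A^c}}}.$$
We estimate both factors in $L^2(J'\times\mathbb T^2)$. Write $d=|A|$.

Let $M'=\max_{i\notin A}M_i$, with $M'=1$ if $A^c=\emptyset$. Plancherel and Cauchy–Schwarz give
$$\|F'\|^2\le\sup_q\sum_{|q-\sum_{i\notin A}n_i|\le kL}\ \prod_{i\notin A}\omega_{n_i}^{-2}\lesssim\min(1,L/M')^2M'^{\,2(j-d)\beta}.$$
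Since $(j-d)\beta\le1-\kappa$, it follows that
$$\|F'\|\lesssim L^{(j-d)\beta}\min(1,K/M')^\kappa.\tag{17}$$

Let $K_1\ge\dots\ge K_{d+1}$ be the decreasing rearrangement of $K$ and $(M_i)_{i\in A}$. Put $\bar L=\max(L,K_3)$ if $d\ge2$, and $\bar L=L$ otherwise. Consider the sets of Section 3 for these $d+1$ frequencies. Cauchy–Schwarz at fixed time, or alternatively almost orthogonality in time, gives
$$\|F\|^2\lesssim\prod_{i\in A}M_i^{-2\alpha}\cdot\min\Big(|J'|\sup_q\#S(q),\ \sup_{q,\tau}\#S(q,\tau)\Big).$$
By (10) and $|J'|\simeq L^{-\alpha}$,
$$\|F\|^2\lessapprox K^{2\alpha}K_1^{-2}\bar L^{-\alpha}\prod_{i=1}^{d+1}K_i^{2\beta}\le K^{2\alpha}K_1^{4\beta-2}\bar L^{2(d-1)\beta-\alpha}.$$
The last inequality also holds for $d=0$, since $L\le K$.

Now $L\le\bar L\le K_1$, and $2(k-2)\beta-\alpha\le\alpha-2\beta-\kappa$, where the right side is nonnegative. Hence
$$L^{2(k-1-d)\beta}\|F\|^2\lessapprox K^{2\alpha}K_1^{-\alpha-\kappa}\le K^{\alpha-\kappa}(K/K_1)^{2\kappa}.$$
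Combining this with (17) gives
$$K^{\kappa/4-s}L^{(k-1-j)\beta}\|T\|_A\lessapprox K^{-\kappa/4}(K/M_*)^\kappa\le M_*^{-\kappa/4}.$$

By (16), the weighted operator norm obeys the same bound in $L^p_{\mathbb P}$. Taking the maximum over $J'$ costs at most $M_*^{1/p}$. For $p>20/\kappa$ we may sum over all dyadic parameters and signs, which proves the first estimate.

For the second, telescope $\prod z_{N'}^{(i)}-\prod z_N^{(i)}$. Only pieces with $M_*>N$ occur. ∎

### 4.3 Contractions of the Picard iterate

Let $\mathcal IF(t)=\int_0^t\Lambda^{-1}\sin((t-t')\Lambda)F(t')\,dt'$. For $N\le M<\infty$, put
$$\zeta_{N,M}=\Pi_N\mathcal I({:}z_M^k{:}).$$
The kernel of $\Pi_N\Lambda^{-1}\sin(t\Lambda)$ is $-\partial_tC_N$. Thus, for $\eta=z_N(t,x)$ and $0\le\ell<k$, we have $\partial_\eta^\ell\zeta_{N,M}(t,x)=\frac{k!}{(k-\ell)!}y_\ell(t,x)$, where
$$y_\ell(t,x)=-\frac1{\ell+1}\int_0^t\!\!\int\partial_t\big(C_N^{\ell+1}\big)(t',x')\ {:}z_M^{k-\ell}{:}(t-t',x-x')\,dx'dt'.\tag{18}$$
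Writing the kernel as a total time derivative encodes the sine cancellation.

Call a family $F_{N,M}$ *rapidly Cauchy* in $B$ if there is $c>0$ such that, for every $p<\infty$, it is bounded in $L^p_{\mathbb P}B$ and
$$\|F_{N,M}-F_{N',M'}\|_{L^p_{\mathbb P}B}\lesssim_p\min(N,N')^{-c}.$$
Put $\|f\|_{(\gamma)}=\sup_{K\in\mathbb N}K^{-\gamma}\|\Pi_Kf\|_{L^\infty(I\times\mathbb T^2)}$. The norm $\|\cdot\|_{(0)}$ dominates the norms of $L^\infty_{t,x}$ and $L^\infty(I;E)$.

**Lemma 5.** *The fields $y_0,\dots,y_{k-2}$ are rapidly Cauchy for $\|\cdot\|_{(0)}$. The field $y_{k-1}$ is rapidly Cauchy for $\|\cdot\|_{(\beta)}$.*

*Proof.* Put $d=k-\ell$. Expand (18) in Fourier series, and fix the signs and dyadic sizes of all $k+1$ frequencies. Up to a constant, the resulting piece is
$$f(t,x)=\sum_{n_1,\dots,n_d}\mathfrak m(t;q,\tau)\,\frac{{:}g_{n_1,\iota_1}\cdots g_{n_d,\iota_d}{:}}{\omega_{n_1}\cdots\omega_{n_d}}\,e^{i(q\cdot x+\tau t)},$$
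where $q=\sum n_i$, $\tau=\sum\iota_i\omega_{n_i}$, and
$$|\mathfrak m(t;q,\tau)|\lesssim\sum_{n'_0+\dots+n'_\ell=q}\frac{|\Omega'|}{\langle\Omega'-\tau\rangle}\prod_{i=0}^\ell\omega_{n'_i}^{-2},\qquad\Omega'=\sum\iota'_i\omega_{n'_i}.$$
Let $M_*$ be the largest of the $k+1$ dyadic sizes. We claim that
$$\mathbb E|\Pi_Kf(t,x)|^2\lessapprox\begin{cases}M_*^{-\kappa},&d\ge2,\\K^{2\beta}M_*^{-\kappa},&d=1.\end{cases}\tag{19}$$
The left side is at most $d!$ times the sum of the squared moduli of the coefficients.

*Case $\ell=0$.* Here $|\mathfrak m|\lesssim\omega_q^{-1}\langle\tau\pm\omega_q\rangle^{-1}$. Order all the sizes as $M_1\ge\dots\ge M_{k+1}$. By (10), the variance is bounded by a constant times
$$\sum_{n_0+\dots+n_k=0}\langle\Omega\rangle^{-1}\prod_{i=0}^k\omega_{n_i}^{-2}\lessapprox M_1^{-2}M_3^{-\alpha}\prod_{i=1}^{k+1}M_i^{2\beta}\le M_1^{2\beta-2\alpha}M_3^{\alpha-2\kappa}.\tag{20}$$
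This is at most $M_1^{2\beta-\alpha}\le M_1^{-\kappa}$.

*Case $\ell\ge1$.* Let $M_1\ge M_2\ge\cdots$ be the sizes of the primed frequencies, and let $M_0$ be the largest unprimed size. By (11),
$$|\mathfrak m|\lessapprox M_1^{-\alpha}M_2^{2\ell\beta-\alpha}\le M_1^{-\min(\alpha,\,2\alpha-2\ell\beta)}.\tag{21}$$
Recall that $\alpha=(k-1)\beta+\kappa$, and note that $2\alpha-2\ell\beta=2(d-1)\beta+2\kappa$.

If $d\ge2$, both numbers are at least $\gamma:=d\beta+\kappa$, and $\gamma\le1$. By (9), the variance is
$$\lessapprox M_1^{-2\gamma}M_0^{2d\beta-2}\min(M_0,M_1)^2\le\max(M_0,M_1)^{-2\kappa}.\tag{22}$$
If $d=1$, then $|\mathfrak m|\lessapprox M_1^{-\kappa}$ and $M_0\lesssim\min(M_1,K)$. The variance is $\lessapprox M_1^{-2\kappa}M_0^{2\beta}$. This proves (19).

The first derivatives of $\Pi_Kf$ in $(t,x)$ have variance $O(M_*^C)$, and only $K\lesssim M_*$ matter. We use hypercontractivity and the inequality $\|f\|_\infty\lesssim\|f\|_{L^p}^{1-3/p}\|f\|_{W^{1,p}}^{3/p}$ on $I\times\mathbb T^2$. For large $p$, they show that the relevant norm of $f$ is $O(M_*^{-\kappa/3})$ in $L^p_{\mathbb P}$. This is summable over the pieces.

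All these bounds used absolute values of the summands, so they hold for any sub-sum. In the difference of two truncations, only terms with $M_*>\min(N,N')$ remain. ∎

Define $\mathbf V^{N,M}$ by
$$V_j^{N,M}=H_j(z_N-\zeta_{N,M};\sigma_N)\quad(j<k),\qquad V_k^{N,M}=H_k(z_N-\zeta_{N,M};\sigma_N)-{:}z_N^k{:}.$$
The binomial formula for Hermite polynomials gives
$$H_k(z_N-\zeta_{N,M}+\Pi_Nw;\sigma_N)={:}z_N^k{:}+\mathcal N(\mathbf V^{N,M},\Pi_Nw).\tag{23}$$

**Proposition 6.** *The following families are rapidly Cauchy: ${:}z_N^j{:}$ in $\mathcal V_j$ for $j<k$; ${:}z_N^k{:}$ in $L^2(I;H^{-1})$; $\zeta_{N,M}$ in $L^\infty(I;E)$; and $\mathbf V^{N,M}$ in $\mathcal V$.*

*Proof.* The first assertion is Lemma 4 with $Q=1$. By (9), for $N'\ge N$ the $q$-th Fourier coefficient of ${:}z_{N'}^k{:}-{:}z_N^k{:}$ has variance $O(\max(N,|q|)^{-2\kappa})$. This gives the second assertion. The third is Lemma 5, since $\zeta_{N,M}=y_0$.

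The field $V_j^{N,M}$ is a linear combination of the products ${:}z_N^i{:}\,\zeta_{N,M}^{\,j-i}$ with $i\le\min(j,k-1)$. Apply (14) and the Leibniz rule to each. The field $y_{k-1}$ can appear only when $j=k$ and $i=\ell=k-1$, and then it appears alone. Every other term has the form
$${:}z_N^{i-\ell}{:}\diamond Q(y_0,\dots,y_{k-2})$$
for a fixed polynomial $Q$. By Lemmas 4 and 5, such a term is rapidly Cauchy in $\mathcal V_{i-\ell}\subset\mathcal V_j$.

Finally, $\|V\|_{\mathcal V_{k-1}}\lesssim\|V\|_{(\beta)}$, because (5) involves only $\Pi_{(k+1)K}V$ and $\beta\le s-\kappa/2$. So Lemma 5 also handles $y_{k-1}$. ∎

## 5. The Gibbs measure

For compact $\mathcal K\subset\mathcal H$, put
$$d_{\mathcal K}(\phi)=\min_{\psi\in\mathcal K}\|\phi-\psi\|_{\mathcal H^s}\in[0,\infty].$$
The minimum is attained by lower semicontinuity.

**Proposition 7.**

*(i) The measures $\rho_N$ converge weakly on $\mathcal H$.*

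*(ii) If $\mu(\mathcal K)\ge\frac12$, then $\sup_N\int e^{d_{\mathcal K}}d\rho_N<\infty$.*

*(iii) If $u$ solves (2) with data of law $\rho_N$, then $\mathbb E\sup_{0\le t\le1}\|u(t)\|_E^2\le C$, uniformly in $N$. The same holds for the free wave under $\mu$.*

*Proof.* **Step 1: the variational formula.** Let $W(t)$, $0\le t\le1$, be a cylindrical Brownian motion on $\mathcal H^\alpha$, so that $W(1)$ has law $\mu$. The Boué–Dupuis formula [BD, U] states that, if $F$ depends on finitely many modes and $F,e^{-F}\in L^2(\mu)$, then
$$-\log\int e^{-F}d\mu=\inf_\Theta\mathbb E\Big[F(W(1)+\Theta(1))+\frac12\int_0^1\|\dot\Theta\|_{\mathcal H^\alpha}^2dt\Big].$$
The infimum is over adapted absolutely continuous drifts starting from $0$.

We take $F=f+R_N$, with $f$ a Lipschitz function of finitely many modes. Since $R_N$ is bounded below for fixed $N$, only drifts of finite expected energy matter. We write $W_N,\Theta_N$ for $\Pi_N$ of the first components, and omit the time argument when it is $1$. As in [BG], put
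$$\mathfrak Z_N(t)=\int_0^t\Lambda^{-2}\Pi_NH_k(W_N(t');t'\sigma_N)\,dt',$$
identified with the pair $(\mathfrak Z_N,0)$. Since $H_k(W_N(t);t\sigma_N)$ is a martingale,
$$\mathbb E\int{:}W_N^k{:}\,\Theta_N\,dx=\mathbb E\int_0^1\langle\dot{\mathfrak Z}_N,\dot\Theta\rangle_{\mathcal H^\alpha}\,dt.$$

Expand $R_N(W+\Theta)$, substitute $\Theta=\Upsilon-\mathfrak Z_N$, and complete the square. We obtain $-\log\int e^{-f-R_N}d\mu=c_N+\mathcal F_N(f)$, where $c_N$ is independent of $f$ and
$$\mathcal F_N(f)=\inf_\Upsilon\mathbb E\Big[f(W-\mathfrak Z_N+\Upsilon)+\sum_{r=1}^k\int U_{r,N}\Upsilon_N^r\,dx+\mathcal E_N(\Upsilon)\Big],$$
$$\mathcal E_N(\Upsilon)=\frac1{k+1}\int\Upsilon_N^{k+1}dx+\frac12\int_0^1\|\dot\Upsilon\|_{\mathcal H^\alpha}^2dt.$$
Here $U_{r,N}$ is a fixed linear combination of the products
$${:}W_N^i{:}\ \mathfrak Z_N^{\,k+1-r-i},\qquad 0\le i\le j_r:=\min(k-1,k+1-r).$$
In particular,
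$$\log\int e^{-f}d\rho_N=\mathcal F_N(0)-\mathcal F_N(f).\tag{24}$$

**Step 2: the coefficients.** We show that $\mathfrak Z_N$ is rapidly Cauchy in $L^\infty$, and that $U_{r,N}$ is rapidly Cauchy in the Besov space $B_{\infty,\infty}^{-j_r\beta-\delta}$ for every $\delta>0$.

For $\eta=W_N(x)$, the derivative $\partial_\eta^\ell\mathfrak Z_N(x)$ is a constant multiple of
$$\mathfrak y_\ell(x)=\int_0^1t^\ell\,\big[C_N(0,\cdot)^{\ell+1}*H_{k-\ell}(W_N(t);t\sigma_N)\big](x)\,dt.$$
By (9), the part of the multiplier with largest frequency $M_1$ is $O(M_1^{2\ell\beta-2\alpha})$. For $\ell\ge1$, this is at least as good as the final bound in (21). For $\ell=0$ it is $O(M_1^{-1})$, and $1=k\beta+\kappa$, so (22) applies with $d=k$. Thus Lemma 5 holds for the $\mathfrak y_\ell$, with the same proof.

By (14), $U_{r,N}$ is a combination of terms ${:}W_N^i{:}\diamond Q(\mathfrak y_0,\dots,\mathfrak y_{k-2})$ with $i\le j_r$, together with $\mathfrak y_{k-1}$ if $r=1$. It remains to treat the Wick products with $i\ge1$.

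Decouple by (15) and condition on $Q$. Let $\chi_K$ be a translate of a smooth Littlewood–Paley kernel at frequency $K$, and let $i\beta<\gamma<1$. By (9) and Sobolev embedding, the standard deviation of $\int W_N^{(1)}\cdots W_N^{(i)}Q\chi_K\,dx$ is
$$\lesssim\|Q\chi_K\|_{H^{\gamma-1}}\lesssim\|Q\|_\infty\|\chi_K\|_{L^{2/(2-\gamma)}}\lesssim K^\gamma\|Q\|_\infty.$$
For the difference between the Gaussian products at levels $N'\ge N$, (9) gives an extra factor $N^{i\beta-\gamma}$. Take $\gamma$ close to $i\beta$. Hypercontractivity and Bernstein's inequality then prove the claim.

We also have $\sup_N\mathbb E\|\mathfrak Z_N\|_{H^s}^2\lesssim\sum_q\langle q\rangle^{-3\alpha}<\infty$, by (9) and $\alpha>\frac23$.

**Step 3: coercivity.** Let $\lambda=j_r/(k-1)\in(0,1]$. Then
$$\lambda\alpha>j_r\beta,\qquad a_r:=\frac\lambda2+\frac{r-\lambda}{k+1}=\frac{r+j_r/2}{k+1}<1.$$
The inequality $|x^r-y^r|\lesssim|x-y|^\lambda(|x|+|y|)^{r-\lambda}$ and Hölder's inequality give
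$$\|v^r\|_{L^1}+\sup_h|h|^{-\lambda\alpha}\|v^r(\cdot+h)-v^r\|_{L^1}\lesssim\|v\|_{H^\alpha}^\lambda\|v\|_{L^{k+1}}^{r-\lambda}.$$
The left side is equivalent to the $B^{\lambda\alpha}_{1,\infty}$ norm of $v^r$. For small $\delta$, Besov duality therefore yields
$$\Big|\int U\,\Upsilon_N^r\,dx\Big|\lesssim\|U\|_{B_{\infty,\infty}^{-j_r\beta-\delta}}\,\mathcal E_N(\Upsilon)^{a_r}.\tag{25}$$
By Young's inequality and Step 2, the sum over $r$ in $\mathcal F_N$ has expected absolute value at most $C+\frac12\mathbb E\mathcal E_N$.

Taking $\Upsilon=0$ shows that $\mathcal F_N(0)\le0$. Hence, for every function $\mathcal D$ of finitely many modes that is $1$-Lipschitz for the $\mathcal H^\alpha$ norm, (24) gives
$$\log\int e^{\mathcal D}d\rho_N\le C+\mathbb E\,\mathcal D(W-\mathfrak Z_N).\tag{26}$$
Choose $\mathcal D=\sigma_K^{-1/2}|\Pi_K\phi_0(x)|$. Since $\sigma_K\simeq K^{2\beta}$ and the law of $\mathfrak Z_N$ is translation invariant, we obtain
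$$\|\Pi_K\phi_0(x)\|_{L^p(\rho_N)}\lesssim_pK^\beta\qquad\text{uniformly in }N,K,x.\tag{27}$$

**Step 4: proof of (i).** Under $\rho_N$, the component $\phi_1$ is white noise. Together with (27), this bounds the second moments in $\mathcal H^r$ for every $r<-\beta$. So $(\rho_N)$ is tight.

Let $f$ be a bounded Lipschitz function of $\Pi_{N_0}\phi$, and let $N'\ge N\ge N_0$. Choose a drift $\Upsilon$ that attains $\mathcal F_N(f)$ up to $1/N$. We may assume $\Upsilon=\Pi_N\Upsilon$, since projecting can only lower the cost. By Step 3, $\mathbb E\mathcal E_N(\Upsilon)\le C_f$.

Use the same drift in $\mathcal F_{N'}(f)$. Since $\Upsilon_{N'}=\Upsilon_N$, Step 2 and (25) give
$$\mathcal F_{N'}(f)\le\mathcal F_N(f)+o(1)\qquad(N\to\infty),$$
uniformly in $N'\ge N$. The bounded sequence $\mathcal F_N(f)$ therefore converges. By (24), all weak limit points of $(\rho_N)$ coincide.

**Step 5: proof of (ii).** Let $\mathcal D_M(\phi)=\min_{\psi\in\mathcal K}\|\Pi_M(\phi-\psi)\|_{\mathcal H^s}$. By compactness, $\mathcal D_M\uparrow d_{\mathcal K}$. Each $\mathcal D_M$ is $1$-Lipschitz for the $\mathcal H^s$ norm, hence also for the $\mathcal H^\alpha$ norm.

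By the Gaussian Poincaré inequality, its variance under $\mu$ is at most $1$. It vanishes on a set of measure at least $\frac12$, so $\int\mathcal D_M\,d\mu\le\sqrt2$. The right side of (26) is thus at most $C+\sqrt2+\mathbb E\|\mathfrak Z_N\|_{H^s}$. Let $M\to\infty$.

**Step 6: proof of (iii).** Put $a(t)=\|\Pi_Ku(t)\|_{L^\infty}$. Invariance, (27) and Bernstein's inequality give $\mathbb Ea(t)^p\lesssim K^{p\beta+2}$. Since $\partial_tu(t)$ is white noise, $\|a'(t)\|_{L^p_{\mathbb P}}\lesssim K^2$. Therefore
$$\mathbb E\sup_{[0,1]}a^p\le\mathbb E\int_0^1\big(a^p+pa^{p-1}|a'|\big)dt\lesssim K^{p\beta+4}.$$
Multiply by $K^{-p(\beta+\varepsilon)}$ and sum over $K\in\mathbb N$, with $p>5/\varepsilon$. The proof for the free wave is identical. ∎

## 6. Local theory

For $\psi\in\mathcal H$, let $z$ be the free wave with data $\psi$, and form $\zeta_{N,M}$ and $\mathbf V^{N,M}$ as in Section 4. We call $\psi$ *admissible* if the following hold.

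1. We have $z\in L^\infty_{\rm loc}(\mathbb R;E)$, and $\sup_N\|{:}z_N^j{:}\|_{\mathcal V_j}<\infty$ for $j<k$.
2. The sequence ${:}z_N^k{:}$ converges in $L^2(I;H^{-1})$ to a limit ${:}z^k{:}$, and $\zeta_{N,N}\to\zeta:=\mathcal I({:}z^k{:})$ in $L^\infty(I;E)$.
3. With $\zeta_{N,\infty}=\Pi_N\zeta$, both $\mathbf V^{N,N}$ and $\mathbf V^{N,\infty}$ converge in $\mathcal V$ to the same limit $\mathbf V[\psi]$.

For admissible $\psi$, put $Z[\psi]=z-\zeta$.

Almost every $\psi$ under $\mu$ is admissible. This follows from Propositions 6 and 7(iii) and the Borel–Cantelli lemma. The bounds of Proposition 6 extend to $M=\infty$ by Fatou's lemma at fixed $N$.

**Definition.** A global solution $u$ of (1) is *controlled* if the following holds for every $T$ and all sufficiently large $n$. For each $t_0\in2^{-n}\mathbb Z\cap[-T,T]$ there is an admissible $\psi$ with
$$u(t_0+\cdot)-Z[\psi]\in\mathcal Y([-2^{-n},2^{-n}]).$$

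**Lemma 8.** *Let $J=[-\delta,\delta]\subset I$, let $\psi,\psi'$ be admissible, and let $w,w'\in\mathcal Y(J)$.*

*(i) The field $u=Z[\psi]+w$ solves (1) on $J$ if and only if $\mathcal Lw=-\mathcal N(\mathbf V[\psi],w)$.*

*(ii) If $u=Z[\psi]+w$ and $u'=Z[\psi']+w'$ solve (1) and $\vec u(0)=\vec u'(0)$, then $u=u'$ on $J$.*

*Consequently, controlled solutions are determined by their initial data.*

*Proof.* By (23) with $M=\infty$ and property (C), the limit ${:}u^k{:}$ exists and equals ${:}z^k{:}+\mathcal N(\mathbf V[\psi],w)$. Since $\mathcal LZ[\psi]=-{:}z^k{:}$, this proves (i).

For (ii), note that $\psi'-\psi=\vec w(0)-\vec w'(0)\in\mathcal H^s$. Both free waves lie in $L^\infty(I;E)$, so $h=z'-z\in\mathcal Y(I)$. By Proposition 2, the sequence
$${:}(z'_N)^k{:}-{:}z_N^k{:}=\sum_{j<k}\binom kj{:}z_N^j{:}\,(\Pi_Nh)^{k-j}$$
is bounded in $X'(I)$. By (3), it follows that $\zeta'-\zeta\in X(I)$. Hence $Z[\psi']-Z[\psi]\in\mathcal Y(I)$, and we may assume $\psi'=\psi$.

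Now (i), (3) and (8) give
$$\|w-w'\|_{X(J_1)}\le C|J_1|^\theta\|w-w'\|_{X(J_1)}$$
on every interval $J_1\subset J$ containing a time at which $\vec w=\vec w'$. The constant is independent of $J_1$, so finitely many steps give $w=w'$.

For two controlled solutions, apply (ii) successively along a sufficiently fine grid. ∎

By Egorov's theorem and inner regularity, we can fix a compact set $\mathcal K\subset\mathcal H$ of admissible data with these properties:

- $\mu(\mathcal K)\ge\frac12$;
- $\|z\|_{L^\infty(I;E)}$ is bounded on $\mathcal K$;
- the convergence of ${:}z_N^k{:}$, $\zeta_{N,N}$ and $\mathbf V^{N,N}$ is uniform on $\mathcal K$.

For fixed $N$, these three objects are polynomial functions of $\Pi_N\psi$. Hence they are uniformly bounded on $\mathcal K$, and their limits are continuous on $\mathcal K$.

**Lemma 9.** *There are $c,C>0$, independent of $N$, with the following property. Let $R\ge1$ and $\psi\in\mathcal K$, and let $u$ solve (2) with*
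$$\|\vec u(0)-\psi\|_{\mathcal H^s}\le R,\qquad\|u\|_{L^\infty(I;E)}\le R.$$
*Then $w=u-z+\zeta_{N,N}$ satisfies $\|w\|_{\mathcal Y([-\delta,\delta])}\le CR$ for all $\delta\le cR^{-C}$.*

*Proof.* The bound $\|w\|_{L^\infty(I;E)}\lesssim R$ is immediate. By (23),
$$\mathcal Lw=-\Pi_N\mathcal N(\mathbf V^{N,N},\Pi_Nw).\tag{28}$$
Let $A(\delta)=\|\mathcal Lw\|_{X'([-\delta,\delta])}$. Since $\mathcal Lw\in C_tL^2_x$, the function $A$ is continuous and $A(0)=0$. By (3) and (7),
$$A(\delta)\le C_1\big(R+\delta^\theta A(\delta)\big)^k.$$
By continuity, $\delta^\theta A(\delta)<R$ as long as $\delta^\theta C_1(2R)^k<R$. Now apply (3). ∎

## 7. Proof of Theorem 1

Part (a) is Proposition 7(i).

**Good data for the truncated flow.** Say that a solution $u$ of (2) satisfies $(G_n)$ if
$$\sup_{|t|\le n+1}\|u(t)\|_E\le n^2\quad\text{and}\quad d_{\mathcal K}(\vec u(t_0))\le n^2\ \text{ for all }t_0\in2^{-n}\mathbb Z\cap[-n,n].$$
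By Proposition 7 and the invariance of $\rho_N$, this fails with probability $O(n^{-3}+n2^ne^{-n^2})$, uniformly in $N$.

Let $\Sigma_{N,\nu}$ be the set of data whose solution satisfies $(G_n)$ for all $n\ge\nu$. Then
$$\rho_N(\Sigma_{N,\nu})\ge1-\epsilon_\nu,\qquad\epsilon_\nu\to0.\tag{29}$$
We consider only $\nu$ so large that Lemma 9 applies with $R=n^2$ and $\delta=2^{-n}$ for all $n\ge\nu$.

**Compactness.** Let $N_i\to\infty$, $\phi_i\in\Sigma_{N_i,\nu}$ and $\vec u_i=\Phi_{N_i}(\cdot)\phi_i$. We claim that a subsequence of $\vec u_i$ converges in $C(\mathbb R;\mathcal H)$ to a controlled solution.

Fix $n\ge\nu$ and a grid point $t_0$ as in $(G_n)$, and put $J=[-2^{-n},2^{-n}]$. By Lemma 9,
$$u_i(t_0+\cdot)=z[\psi_i]-\zeta_{N_i,N_i}[\psi_i]+w_i,$$
with $\psi_i\in\mathcal K$ and $w_i$ bounded in $\mathcal Y(J)$. Along a subsequence, $\psi_i\to\psi\in\mathcal K$ and $\vec w_i\to\vec w$ in $C(J;\mathcal H)$.

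By the choice of $\mathcal K$, we have $\mathbf V^{N_i,N_i}[\psi_i]\to\mathbf V[\psi]$ in $\mathcal V$, and the $k$-th Wick powers converge in $L^2(I;H^{-1})$. The latter implies $\vec\zeta_{N_i,N_i}[\psi_i]\to\vec\zeta[\psi]$ in $C(I;\mathcal H^{-\beta})$. Hence $u_i(t_0+\cdot)$ converges, together with its time derivative, to $Z[\psi]+w$ in $C(J;\mathcal H)$.

By (C), $w\in\mathcal Y(J)$ and we can pass to the limit in (28). By Lemma 8(i), the limit solves (1) on $J$. A diagonal argument over the countably many pairs $(n,t_0)$ proves the claim.

**Proof of (b).** Let $\Gamma_\nu\subset C(\mathbb R;\mathcal H)$ be the set of all limits obtained in this way. It is compact: approximate the $i$-th term of a sequence in $\Gamma_\nu$ within $1/i$ by a good truncated trajectory with $N_i\ge i$, and apply the claim.

Let $\Sigma_\nu$ be the compact set of initial values of elements of $\Gamma_\nu$, and let $\Sigma=\bigcup_\nu\Sigma_\nu$. By Lemma 8, each $\phi\in\Sigma$ has exactly one controlled solution, which we call $\Phi(\cdot)\phi$. Evaluation at time $0$ is a continuous bijection $\Gamma_\nu\to\Sigma_\nu$, so $\Phi$ is continuous on each $\Sigma_\nu$. In particular it is Borel on $\Sigma$.

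For $\delta>0$, let $\mathcal U$ be the closed $\delta$-neighborhood of $\Sigma_\nu$. By the claim, $\Sigma_{N,\nu}\subset\mathcal U$ for all large $N$. Weak convergence and (29) give $\rho(\mathcal U)\ge1-\epsilon_\nu$. Letting $\delta\to0$ gives $\rho(\Sigma_\nu)\ge1-\epsilon_\nu$, and so $\rho(\Sigma)=1$.

Finally, a solution $v$ with $v-u\in\mathcal Y_{\rm loc}$ is itself controlled. This completes (b).

**Proof of (d).** Fix a metric on $C(\mathbb R;\mathcal H)$. For each $\nu$ and $\delta>0$ there are $N_0$ and $\delta'>0$ such that
$$\operatorname{dist}\big(\Phi_N(\cdot)\phi',\Phi(\cdot)\phi\big)<\delta$$
whenever $N\ge N_0$, $\phi'\in\Sigma_{N,\nu}$, $\phi\in\Sigma_\nu$ and $\|\phi'-\phi\|_{\mathcal H}<\delta'$. Otherwise the compactness claim would contradict the continuity of $\Phi$ on $\Sigma_\nu$. Therefore
$$\limsup_{N\to\infty}\mathbb P\Big(\operatorname{dist}\big(\Phi_N(\cdot)\phi_N,\Phi(\cdot)\phi\big)\ge\delta\Big)\le2\epsilon_\nu.$$
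Let $\nu\to\infty$.

**Proof of (c).** By Skorokhod's representation theorem, random variables as in (d) exist. The variable $\Phi_N(t)\phi_N$ has law $\rho_N$ and converges in probability to $\Phi(t)\phi$. Hence $\Phi(t)\phi$ has law $\rho$.

Now apply (d) to the variables $\Phi_N(t)\phi_N$ and $\Phi(t)\phi$. The group property of $\Phi_N$ gives that of $\Phi$.

**Proof of (e).** Here $\kappa>\beta$, and $\rho_N\to\rho$ in total variation with $\rho\ll\mu$, by [FP, Theorem 1.2]. Thus $\liminf_N\rho(\Sigma_{N,\nu})\ge1-\epsilon_\nu$, and the proof of (d) applies with $\phi_N=\phi$.

We next show that ${:}z^k{:}\in X'(I)$ almost surely under $\mu$. Multiply by a smooth time cutoff and take a dyadic piece, with the $k$ input frequencies and the output frequency of sizes $M_1\ge\dots\ge M_{k+1}$. Its expected squared $X^{-s,-b'}$ norm is bounded by a constant times
$$\sum_{n_0+\dots+n_k=0}\langle\Omega\rangle^{-2b'}\omega_{n_0}^{-1}\prod_{i=1}^k\omega_{n_i}^{-2}\lessapprox M_1^{\alpha+\vartheta}\cdot M_1^{2\beta-2\alpha}M_3^{\alpha-2\kappa}\le M_1^{\vartheta-\min(\alpha-2\beta,\,2\kappa-2\beta)}.$$
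Here we used (20) and $1-2b'<\vartheta$. The last exponent is negative by the choice of $\vartheta$, so the pieces are summable.

We may therefore choose $\mathcal K$ so that ${:}z^k{:}\in X'(I)$ for all its elements. By Lemma 8, this choice does not affect $\Phi$ outside a null set. Then (7) and Lemma 8(i) show that $\mathcal Lu$ lies locally in $X^{-s,-b'}$.

Let $z$ now be the free wave with data $\phi=\vec u(0)$. By (3), $u-z\in X_{\rm loc}$. Also $u\in L^\infty_{\rm loc}E$ because it is controlled, and $z\in L^\infty_{\rm loc}E$ almost surely because $\rho\ll\mu$. Hence $u\in z+\mathcal Y_{\rm loc}$, and uniqueness in this class follows from (b). ∎
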